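\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Kt}{\widetilde K}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Phib}{\overline{\Phi}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the list of quasi-abelian Cousin groups]{Quasi-abelian Cousin groups of number fields:\\ a short proof of the criterion and of the list}
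\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_{K,S}$ be the complex Lie group obtained from the ring of integers of a number field $K$, not totally
real, and a set $S$ of embeddings representing its infinite places. Oeljeklaus has determined the pairs $(K,S)$
for which this group is quasi-abelian, both by a Galois criterion and by a list in terms of a canonical subfield
$K_c$. We give a short, self-contained proof of both results. The Riemann form is a single trace from the Galois
closure. The field $K_c$ is given by a formula: it is the subfield on which any two embeddings at distance two in
the conjugation graph agree. No structure theorem for this graph is needed.

\medskip
\noindent{\scshape R\'esum\'e.} Oeljeklaus a d\'etermin\'e les groupes $T_{K,S}$ quasi-ab\'eliens, par un
crit\`ere galoisien et par une liste faisant intervenir un sous-corps canonique $K_c$. Nous donnons une preuve
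courte et autonome de ces deux r\'esultats. La forme de Riemann est une trace, et $K_c$ est le sous-corps sur
lequel co\"incident les plongements situ\'es \`a distance deux dans le graphe de conjugaison.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a number field $K$ of signature $(r_1,r_2)$ with $r_2\ge1$, and a set $S$ of embeddings $K\to\C$ that
represents each infinite place once. These embeddings turn the ring of integers $\OK$ into a discrete subgroup of
$\C^{r_1+r_2}$, with quotient $T_{K,S}$. This quotient is a compact torus for $r_1=0$ and a non-compact Cousin
group otherwise. It is called \emph{quasi-abelian} when it admits an ample Riemann form, a notion due to Andreotti
and Gherardelli~\cite{AG,AK}.

For $r_1=0$, Shimura and Taniyama~\cite{ST} showed that this happens precisely when $S$ comes from a CM type of a
CM subfield. For $r_1\ge1$, quasi-abelian examples were constructed by Andreotti and Gherardelli, by Dodson, who
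introduced lifting from a subfield, and by Abe~\cite{Abe}; we refer to~\cite[\S\S1 and~7]{Oe} for this history.
The general problem was solved by Oeljeklaus~\cite{Oe}. His \emph{orbit criterion} (Theorem~\ref{thm:main}) can be
stated with the \emph{conjugation graph} $\Gamma$, in which two embeddings of $K$ are adjacent if a complex
conjugation of the Galois closure exchanges them: $T_{K,S}$ is quasi-abelian exactly when the set $\Phi$ of
non-real members of $S$ contains no edge. His \emph{complete list} (Theorem~\ref{thm:list}) says that such $S$, if
there are any, are those lifted from a canonical subfield $K_c$.

The proof in~\cite{Oe}, the only one known to us, occupies Sections~3--5 and~7--10 of that paper. Its longest part
is the construction of $K_c$. One shows that the non-real vertices of a component of $\Gamma$ span a connected
graph, and that each component is bipartite or complete multipartite. One then checks, in each of the two cases,
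that the colour classes attached to all the complex conjugations fit together into one partition.

We replace this analysis by one local statement (Proposition~\ref{prop:two}):
\begin{quote}
\emph{if $\Phi$ contains no edge, then every vertex at distance two from a vertex of $\Phi$ lies in $\Phi$.}
\end{quote}
Its proof involves four vertices at a time. It lets us \emph{define} $K_c$, for every $K$, as the subfield on which
embeddings at distance two agree. Galois invariance and independence of $S$ are then built into the definition,
and the list follows by walking along a shortest path, two steps at a time.

The proof of the criterion also becomes shorter. We write down the imaginary part of a Riemann form as a trace from
the Galois closure, which makes Galois descent unnecessary. A single comparison of coefficients takes the place of
the extension lemma and of the dictionary in~\cite[\S\S3--4]{Oe}.

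Several ideas are taken from~\cite{Oe}: the graph $\Gamma$, the equivariance argument for the necessity of the
criterion, the plan of obtaining positivity by approximating the standard form, and the use of triangles in
$\Gamma$, in particular the observation that no complex conjugation moves all three vertices of one. Our trace form
is modelled on the classical one for CM fields~\cite{ST}. Lemma~\ref{lem:paw} was suggested by Olariu's work on
paw-free graphs~\cite{Ol}; see Remark~\ref{rem:paw}. No result of these papers is assumed in the proof of the two
theorems. We use only the Galois correspondence, the linear independence of embeddings, and the density of a
number field $L$ in $L\otimes\R\cong\R^{r_1(L)}\times\C^{r_2(L)}$. The further results of~\cite{Oe}, on
N\'eron--Severi groups and meromorphic functions, are not discussed.

Section~\ref{sec:setting} states the two theorems. The criterion is proved in Sections~\ref{sec:coordinates}
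and~\ref{sec:proof}, and the list in Sections~\ref{sec:graph} and~\ref{sec:canonical}.
Section~\ref{sec:examples} illustrates the formula for $K_c$.

\section{Setting and statements}\label{sec:setting}

\subsection{The groups and their Riemann forms}
Throughout, $r_2\ge1$ and all places are infinite. Put $\Sigma=\Hom(K,\C)$, and let $R$ be the set of real
embeddings; the others are called \emph{complex}. A \emph{system of representatives} is a set $S=R\sqcup\Phi$ with
\[
  \Sigma=R\sqcup\Phi\sqcup\Phib .
\]
Define $u\colon K\to\C^{S}$ by $u(a)=(\rho(a))_{\rho\in S}$, and let $T_{K,S}=\C^{S}/u(\OK)$. The real span of
$u(\OK)$ is $\R^{R}\times\C^{\Phi}$, whose largest complex subspace is $\C^{\Phi}$. A Hermitian form $H$ on
$\C^{S}$ is an \emph{ample Riemann form} if its restriction to $\C^{\Phi}$ is positive definite and $\im H$ takes
integer values on $u(\OK)\times u(\OK)$. The group $T_{K,S}$ is \emph{quasi-abelian} if such a form exists.

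\subsection{Galois data}
Write $\Kt\subset\C$ for the field generated by the images of all $\rho\in\Sigma$. Its Galois group $G$ over $\Q$
permutes $\Sigma$ transitively. Let $c\in G$ be the element $z\mapsto\bar z$, so that $c\rho=\bar\rho$. The
\emph{complex conjugations} of $\Kt$ are the elements $\gamma c\gamma^{-1}$ with $\gamma\in G$. A two-element subset
of $\Sigma$ is a \emph{diagonal pair} if it has the form $\{\tau,\bar\tau\}$, and a \emph{forbidden pair} if it is
contained in $\Phi$.

\begin{theorem}[orbit criterion, {\cite[Thm.~2.1]{Oe}}]\label{thm:main}
For every system of representatives $S$, these conditions are equivalent:
\begin{enumerate}[(a),leftmargin=0.9cm,itemsep=2pt]
\item the group $T_{K,S}$ is quasi-abelian;
\item a forbidden pair is never a $G$-translate of a diagonal pair;
\item two distinct elements of $\Phi$ are never exchanged by a complex conjugation of $\Kt$.
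\end{enumerate}
\end{theorem}

The \emph{conjugation graph} $\Gamma$ is the graph on $\Sigma$ whose edges are the $2$-cycles of the complex
conjugations; adjacency is written $\sim$. The $2$-cycles of $\gamma c\gamma^{-1}$ are the pairs
$\{\gamma\tau,\gamma\bar\tau\}$ with $\tau\in\Phi$. So \emph{the edges are the $G$-translates of the diagonal
pairs}, and $G$ acts on $\Gamma$ by automorphisms. In particular (b) and (c) are two ways of saying:
\begin{equation}\label{eq:star}
  \text{no edge of $\Gamma$ has both ends in $\Phi$.}\tag{$\star$}
\end{equation}
Two vertices are \emph{at distance two} if they are distinct, are not adjacent, and have a common neighbour.

\subsection{Subfields, blocks and lifting}\label{subsec:subfields}
For a subfield $L\subseteq K$ and $\rho\in\Sigma$, the \emph{block of $\rho$ over $L$} is
\[
  [\rho]_L=\{\rho'\in\Sigma:\ \rho'|_L=\rho|_L\}.
\]
The $G$-invariant partitions of $\Sigma$ correspond to the subgroups of $G$ containing the stabilizer of a given
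embedding. By the Galois correspondence, each of them is therefore the partition into blocks over a unique
subfield, and $L\subseteq L'$ holds if and only if the partition for $L'$ refines that for $L$. Since $G$ is
transitive, a single block determines the partition, and hence the subfield.

Let $K^{+}$ be the largest totally real subfield of $K$. Let $K_c$ be the subfield whose blocks are the classes of
the equivalence relation generated by ``being at distance two''; this relation is $G$-invariant. Equivalently,
\begin{equation}\label{eq:Kc}
  K_c=\{a\in K:\ \rho(a)=\rho'(a)\ \text{whenever $\rho$ and $\rho'$ are at distance two in $\Gamma$}\}.
\end{equation}

The system $S$ is \emph{lifted from} a subfield $K'$ if
\begin{enumerate}[(L1),leftmargin=1.1cm,itemsep=2pt]
\item every complex embedding of $K$ restricts to a complex embedding of $K'$, and
\item $S$ is the preimage, under restriction, of a system of representatives $S'$ of $K'$.
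\end{enumerate}
For subfields $K_0\subseteq K'$, the pair $(K',K_0)$ is \emph{admissible} if $K_0$ is totally real and distinct
complex places of $K'$ lie above distinct places of $K_0$.

\begin{theorem}[the complete list, {\cite[Thm.~2.4]{Oe}}]\label{thm:list}
For every system of representatives $S$, these conditions are equivalent:
\begin{enumerate}[(a),leftmargin=0.9cm,itemsep=2pt]
\item the group $T_{K,S}$ is quasi-abelian;
\item there is an admissible pair $(K',K^{+})$ with $S$ lifted from $K'$;
\item there is an admissible pair $(K',K_0)$ with $S$ lifted from $K'$.
\end{enumerate}
Whenever they hold, the field $K_c$ of~\eqref{eq:Kc} is the one and only $K'$ that satisfies (b). If they hold for
at least one system of $K$, then they hold precisely for the systems lifted from $K_c$, whose number is
$2^{r_2(K_c)}$.
\end{theorem}

By the uniqueness assertion, $K_c$ is the canonical subfield of~\cite{Oe} whenever the latter is defined.

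\section{Hermitian forms in coordinates}\label{sec:coordinates}

The embeddings are linearly independent, so $\Sigma$ is a basis of $\Hom_\Q(K,\C)$ over $\C$, and of
$\Hom_\Q(K,\Kt)$ over $\Kt$, where $\Hom_\Q$ denotes $\Q$-linear maps. Every $\Q$-bilinear map
$E\colon K\times K\to\C$ thus has a unique expansion
\[
  E(a,b)=\sum_{\rho,\rho'\in\Sigma}E_{\rho,\rho'}\,\rho(a)\,\rho'(b),
\]
and its \emph{entries} $E_{\rho,\rho'}$ lie in $\Kt$ if its values do. Uniqueness has three consequences. If $E$ is
alternating, then $E_{\rho',\rho}=-E_{\rho,\rho'}$. If $E$ has real values, then
$E_{\bar\rho,\bar\rho'}=\overline{E_{\rho,\rho'}}$. If $E$ has rational values, then applying $\gamma\in G$ to the
expansion gives
\begin{equation}\label{eq:equivariance}
  E_{\gamma\rho,\gamma\rho'}=\gamma(E_{\rho,\rho'}).
\end{equation}

\begin{lemma}\label{lem:dictionary}
Let $E\colon K\times K\to\R$ be $\Q$-bilinear and alternating. There is a Hermitian form $H$ on $\C^{S}$ with
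$E(a,b)=\im H(u(a),u(b))$ if and only if $E_{\tau,\tau'}=0$ for all $\tau,\tau'\in\Phi$. For any such $H$, the
restriction to $\C^{\Phi}$ has the matrix $(2\iu E_{\tau,\bar\tau'})_{\tau,\tau'\in\Phi}$.
\end{lemma}

\begin{proof}
Write a Hermitian form as $H(v,v')=\sum_{\rho,\rho'\in S}h_{\rho,\rho'}\,v_\rho\overline{v'_{\rho'}}$, and put
$h_{\rho,\rho'}=0$ when one of the indices lies in $\Phib$. Since $2\iu\im H(v,v')=H(v,v')-H(v',v)$, comparison of
entries shows that the required identity is equivalent to
\begin{equation}\label{eq:compare}
  2\iu E_{\rho,\rho'}=h_{\rho,\bar\rho'}-h_{\rho',\bar\rho}\qquad(\rho,\rho'\in\Sigma).
\end{equation}
For $\tau,\tau'\in\Phi$ this gives $E_{\tau,\tau'}=0$ and $2\iu E_{\tau,\bar\tau'}=h_{\tau,\tau'}$.

Conversely, let the entries of $E$ vanish on $\Phi\times\Phi$, and so also on $\Phib\times\Phib$. For
$\rho,\rho'\in S$ put $h_{\rho,\rho'}=\iu E_{\rho,\bar\rho'}$ if both are real, and
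$h_{\rho,\rho'}=2\iu E_{\rho,\bar\rho'}$ otherwise. This matrix is Hermitian, because
$\overline{\iu E_{\rho,\bar\rho'}}=-\iu E_{\bar\rho,\rho'}=\iu E_{\rho',\bar\rho}$. It remains to
check~\eqref{eq:compare}. On $\Phi\times\Phi$ and $\Phib\times\Phib$ both sides are zero. On $R\times R$ the right
side is $\iu E_{\rho,\rho'}-\iu E_{\rho',\rho}$. On $\Phi\times R$, $\Phi\times\Phib$ and $R\times\Phib$ it is
$2\iu E_{\rho,\rho'}-0$. The other cases follow by antisymmetry.
\end{proof}

\section{Proof of the orbit criterion}\label{sec:proof}

We have to show that $T_{K,S}$ is quasi-abelian if and only if \eqref{eq:star} holds.

\subsection*{Necessity}
Given an ample Riemann form $H$, put $E(a,b)=\im H(u(a),u(b))$. This form is integral on $\OK$, hence rational on
$K$. By Lemma~\ref{lem:dictionary}, $2\iu E_{\tau,\bar\tau}>0$ for $\tau\in\Phi$. By~\eqref{eq:equivariance}, the
entries of $E$ are then nonzero on every edge of $\Gamma$. By the same lemma they vanish on $\Phi\times\Phi$. This
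proves~\eqref{eq:star}.

\subsection*{Sufficiency}
Assume \eqref{eq:star}. For $\nu\in\Kt$ consider the rational alternating form
\[
  E(a,b)=\Tr_{\Kt/\Q}\bigl(\nu\,\omega(a,b)\bigr),\qquad\text{where}\quad
  \omega(a,b)=\sum_{\tau\in\Phi}\bigl(\tau(a)\bar\tau(b)-\bar\tau(a)\tau(b)\bigr).
\]
Since $c\circ\omega=-\omega$, we have
\begin{equation}\label{eq:trace}
  E=\sum_{\gamma\in G}\gamma(\nu)\,(\gamma\circ\omega)
   =(\nu-\bar\nu)\,\omega+\sum_{\gamma\ne1,c}\gamma(\nu)\,(\gamma\circ\omega).
\end{equation}
The nonzero entries of $\gamma\circ\omega$ sit on the edges $\{\gamma\tau,\gamma\bar\tau\}$. By~\eqref{eq:star}, the
entries of $E$ therefore vanish on $\Phi\times\Phi$, and Lemma~\ref{lem:dictionary} provides a Hermitian form $H$
with $E(a,b)=\im H(u(a),u(b))$.

The places of $\Kt$ are the pairs $\{\gamma,c\gamma\}$, and $\Kt$ is dense in $\Kt\otimes\R$, which is a product of
copies of $\C$, one for each place. So we can let $\nu$ tend to $-\iu$ while $\gamma(\nu)$ tends to $0$ for all
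$\gamma\ne1,c$. By~\eqref{eq:trace}, the matrix $(2\iu E_{\tau,\bar\tau'})$ of $H$ on $\C^{\Phi}$ then tends to four
times the identity. Hence it is positive definite for some $\nu$. Multiplying $\nu$ and $H$ by a positive integer,
we may assume that $\nu$ is an algebraic integer. Then $E(\OK\times\OK)\subseteq\Z$, and $H$ is an ample Riemann
form. \qed

\section{Distance two in the conjugation graph}\label{sec:graph}

We begin with the components of $\Gamma$ (compare~\cite[Lemmas~2.3 and~8.2]{Oe}).

\begin{lemma}\label{lem:components}
The connected component of $\rho$ in $\Gamma$ is $[\rho]_{K^{+}}$. In particular $K^{+}\subseteq K_c$.
\end{lemma}

\begin{proof}
The components form a $G$-invariant partition, so they are the blocks over a subfield $L_0$. A subfield $L$ is
totally real if and only if the two members of every diagonal pair agree on $L$. Translating by $G$, this means that
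the two ends of every edge agree on $L$, that is, $L\subseteq L_0$. Hence $L_0=K^{+}$. Vertices at distance two lie
in one component, so $K^{+}\subseteq K_c$.
\end{proof}

For the rest of this section assume \eqref{eq:star}. As $c$ is an automorphism of $\Gamma$, no edge has both ends in
$\Phib$ either, and \emph{a real vertex adjacent to $\rho$ is also adjacent to $\bar\rho$}.

\begin{lemma}\label{lem:paw}
Let $x$ and $y$ be vertices at distance two, with common neighbour $z$. Then every common neighbour $w$ of $x$ and
$z$ is adjacent to $y$.
\end{lemma}

\begin{proof}
A triangle has at most one vertex in $\Phi$ and at most one in $\Phib$, so $c$ fixes a vertex of every triangle.
Since $G$ permutes the triangles, the same is true of every complex conjugation.

Take a complex conjugation $d$ with $dz=y$. It fixes a vertex $t$ of the triangle $\{x,z,w\}$, and $t\ne z$.
Applying $d$ to $t\sim z$ gives $t\sim y$. Hence $t\ne x$, and so $t=w$.
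\end{proof}

\begin{proposition}\label{prop:two}
If $x\in\Phi$ and $y$ is at distance two from $x$, then $y\in\Phi$.
\end{proposition}

\begin{proof}
Let $z$ be a common neighbour of $x$ and $y$; by~\eqref{eq:star}, $z\notin\Phi$. If $z$ is real, then $\bar x$ is
adjacent to $x$ and $z$, hence to $y$ by Lemma~\ref{lem:paw}, and we replace $z$ by $\bar x$. Thus we may assume
$z\in\Phib$. It follows that $y\notin\Phib$.

If $y$ were real, then $\bar z$ would be adjacent to $y$ and $z$, hence to $x$ by Lemma~\ref{lem:paw} with $x$ and
$y$ exchanged. This contradicts~\eqref{eq:star}, because $\bar z$ and $x$ lie in $\Phi$. So $y\in\Phi$.
\end{proof}

\section{The canonical subfield and the proof of the list}\label{sec:canonical}

Lifting and admissibility together amount to one equation between blocks. Here \eqref{eq:star} is not assumed.

\begin{lemma}\label{lem:blocks}
Let $K_0\subseteq K'$ be subfields, with $K_0$ totally real. Then $S$ is lifted from $K'$ and $(K',K_0)$ is
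admissible if and only if
\begin{equation}\label{eq:blocks}
  [\tau]_{K'}=\Phi\cap[\tau]_{K_0}\qquad\text{for all }\tau\in\Phi .
\end{equation}
\end{lemma}

\begin{proof}
The inclusions $\subseteq$ in~\eqref{eq:blocks} say that $\Phi$ is a union of blocks over $K'$. This is so if $S$ is
lifted from $K'$, for then $\Phi$ is the preimage of the set of complex members of $S'$. Conversely, if $\Phi$ is a
union of blocks, then so are $\Phib$ and $R$. The sets $\Phi'$, $\overline{\Phi'}$ and $R'$ of their restrictions to
$K'$ therefore partition $\Hom(K',\C)$. The members of $R'$ are real, and the others are complex because
$\Phi'\cap\overline{\Phi'}=\emptyset$. So (L1) and (L2) hold with $S'=R'\cup\Phi'$.

In this situation $\Phi'$ represents each complex place of $K'$ once. Admissibility thus means that two members of
$\Phi$ which agree on $K_0$ also agree on $K'$. These are the inclusions $\supseteq$.
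\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Theorem~\ref{thm:main}, condition (a) is equivalent to~\eqref{eq:star}.

\smallskip\noindent(a)$\Rightarrow$(b). We verify \eqref{eq:blocks} for the pair $(K_c,K^{+})$. Let $\tau\in\Phi$.
Proposition~\ref{prop:two} gives $[\tau]_{K_c}\subseteq\Phi$, and Lemma~\ref{lem:components} gives
$[\tau]_{K_c}\subseteq[\tau]_{K^{+}}$. Conversely, let $\tau'\in\Phi\cap[\tau]_{K^{+}}$. By
Lemma~\ref{lem:components} there is a shortest path
\[
  \tau=\rho_0\sim\rho_1\sim\dots\sim\rho_n=\tau' .
\]
On it, $\rho_j$ and $\rho_{j+2}$ are at distance two, so $\rho_0,\rho_2,\rho_4,\dots$ all lie in
$[\tau]_{K_c}\subseteq\Phi$. If $n$ were odd, the last edge would have both ends in $\Phi$. Hence $n$ is even, and
$\tau'\in[\tau]_{K_c}$.

\smallskip\noindent(b)$\Rightarrow$(c). Take $K_0=K^{+}$.

\smallskip\noindent(c)$\Rightarrow$(a). (Compare~\cite[\S7]{Oe}.) Suppose that $\tau,\tau'\in\Phi$ are adjacent.
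They agree on $K_0\subseteq K^{+}$ by Lemma~\ref{lem:components}, hence on $K'$ by~\eqref{eq:blocks}. Some
$G$-translate of the edge $\{\tau,\tau'\}$ is a diagonal pair $\{\tau_1,\bar\tau_1\}$ with $\tau_1\in\Phi$, and its
members agree on $K'$ as well. Thus $\bar\tau_1\in[\tau_1]_{K'}\subseteq\Phi$, which is absurd. So \eqref{eq:star}
holds.

\smallskip\noindent\emph{Uniqueness.} Let $S$ satisfy (b) with a subfield $K'$. We have just shown that it then
satisfies (b) with $K_c$. For $\tau\in\Phi$, Lemma~\ref{lem:blocks} gives
$[\tau]_{K'}=\Phi\cap[\tau]_{K^{+}}=[\tau]_{K_c}$. One block determines the subfield, so $K'=K_c$.

\smallskip\noindent\emph{The count.} Let one system of $K$ satisfy (a). Then $(K_c,K^{+})$ is admissible and $K_c$
satisfies (L1), and neither property refers to the system. So every system lifted from $K_c$ satisfies (b);
the converse was shown in the first step. By (L1), the preimage of any system of representatives of $K_c$ is a
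system of representatives of $K$. Distinct systems have distinct preimages, since restriction is surjective. Their
number is therefore $2^{r_2(K_c)}$.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

\begin{example}[three graphs]
Formula~\eqref{eq:Kc} can be read off from the graphs computed in~\cite[Examples~13.2--13.4]{Oe}. For
$K=\Q(\sqrt2,\sqrt[3]3)$ the graph is a disjoint union of two triangles. No two vertices are at distance two, so
$K_c=K$. For $K=\Q\bigl(\sqrt{2+\sqrt[3]2}\bigr)$ it is the octahedron. The pairs at distance two are the three
antipodal pairs, and $K_c$ is the cubic field $\Q(\sqrt[3]2)$. For the field defined by
$X^{8}+24X^{4}+64X^{2}+144$ it is the cube. The classes are the two inscribed tetrahedra, and $K_c$ is the quadratic
field $\Q(\iu)$.
\end{example}

\begin{remark}[the compact case]
Let $r_1=0$ and let $T_{K,S}$ be an abelian variety. A block over $K^{+}$ is stable under $c$ and has no real
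member. By~\eqref{eq:blocks} it has the form $[\tau]_{K_c}\sqcup[\bar\tau]_{K_c}$. Hence $K_c$ is a totally
imaginary quadratic extension of $K^{+}$, and $S$ is lifted from a CM type, as in the theorem of Shimura and
Taniyama.
\end{remark}

\begin{remark}[the shape of the graph]\label{rem:paw}
A \emph{paw} is a triangle together with a fourth vertex adjacent to exactly one of its vertices.
Lemma~\ref{lem:paw} says that, under~\eqref{eq:star}, no induced subgraph of $\Gamma$ is a paw. Olariu~\cite{Ol}
proved that each component of a graph with this property is triangle-free or complete multipartite. An edge between
a real vertex $\sigma$ and a complex vertex $\tau$ lies in the triangle $\{\sigma,\tau,\bar\tau\}$. So a
triangle-free component that meets $\Phi$ is contained in $\Phi\cup\Phib$, and is bipartite. As $G$ permutes the
components transitively, we recover the dichotomy of~\cite[Prop.~10.1]{Oe}: they are bipartite or complete
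multipartite. The proof above never has to distinguish these two cases.
\end{remark}

\section*{Use of AI tools}
This note, including its proofs, was written by the AI system Claude (Anthropic).

\end{document}
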